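\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Second derivative estimates for generated Jacobian equations]{A direct proof of global second derivative estimates for generated Jacobian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Trudinger's global second derivative estimate for the second boundary value problem for generated Jacobian equations, under condition A3w and without monotonicity. The strict convexity theory of generalized solutions is replaced by a barrier built from the dual generating function, and the whole estimate, including obliqueness, follows from the classical maximum principle. Neither an enclosing $g$-convex domain, nor global $g$-convexity of the solution, nor condition A1* is needed.
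\end{abstract}

\maketitle

\section{Introduction}

This note concerns second derivative bounds, up to the boundary, for Monge-Amp\`ere type equations
\begin{equation}\label{MATE}
\det[D^2u-A(\cdot,u,Du)]=B(\cdot,u,Du)
\end{equation}
in a bounded domain $\Omega\subset\R^n$, when the matrix $A$ comes from a generating function. We take $n\ge2$, since for $n=1$ the equation itself bounds $u''$.

Let $g\in C^4(\Gamma)$, where $\Gamma\subset\R^n\times\R^n\times\R$ is a domain whose sections in the last variable are intervals. We impose the standard conditions of \cite{T2014}:
\begin{itemize}
\item[{\bf A1}:] the map $(x,y,z)\mapsto(x,g,g_x)$ is one-to-one on $\Gamma$;
\item[{\bf A2}:] $g_z<0$, and $E=g_{xy}-g_z^{-1}g_{xz}\otimes g_y$ is invertible, in $\Gamma$.
\end{itemize}
The map in A1 is then a $C^3$ diffeomorphism onto an open set $\cU$. We write its inverse as $(x,u,p)\mapsto(x,Y,Z)$ and put $A=g_{xx}(x,Y,Z)\in C^2(\cU)$. With $A^k_{ij}=D_{p_k}A_{ij}$ and $A^{kl}_{ij}=D_{p_kp_l}A_{ij}$, we also assume
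\begin{itemize}
\item[{\bf A3w}:] $A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l\ge0$ in $\cU$ whenever $\xi\cdot\eta=0$.
\end{itemize}
The function $B\in C^2(\cU)$ is positive. A solution is \emph{elliptic} if $w:=D^2u-A(\cdot,u,Du)>0$. In the second boundary value problem one prescribes the image $\Omega^*$ of $\Omega$ under $Tu=Y(\cdot,u,Du)$.

Global second derivative bounds for this problem were obtained by Urbas \cite{U1997} for the standard Monge-Amp\`ere operator, and by Trudinger and Wang \cite{TW2009} in optimal transportation. Jiang and Trudinger \cite{JT2014} treated generated Jacobian equations under A3w when $A$ is monotone in $u$, a hypothesis needed for their barrier. Trudinger removed the monotonicity in Theorem 3.1 of \cite{T2023}, the main estimate of that paper. His proof avoids a global barrier. It combines a Pogorelov estimate in small sections, a compactness argument for generalized solutions, the strict $g$-convexity theorems of Guillen and Kitagawa \cite{GK2017} and Rankin \cite{Ra2021}, and the boundary estimate of \cite{JT2014}.

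We show that a global barrier exists without monotonicity. It is the exponential of
\begin{equation}\label{F}
F(x,u)=\max_y\Big\{g^*(x,y,u)-\frac\Lambda2|y-y_0|^2\Big\},
\end{equation}
where $g^*$ is the dual generating function. This makes sections, generalized solutions and strict convexity unnecessary. We also shorten the boundary argument, and so include it in full. Obliqueness follows from one comparison with the sum of the two defining functions, with no dual problem. The tangential estimate becomes the boundary case of the Pogorelov argument. The proof of the estimate quotes no results beyond calculus and the weak maximum principle.

Several ideas are borrowed. The barrier develops that of \cite{JT2014}, which exponentiates the difference between $u$ and a single uniformly $g$-convex function obtained as a $g^*$-transform. The Pogorelov computation, the splitting of directions at the boundary and the bound in the oblique direction are adapted from \cite{U1997,TW2009}. Obliqueness was proved without duality, for other equations, by von Nessi \cite{vN2010} and by Brendle and Warren \cite{BW2010}. Our argument for it follows the pattern of \cite{BW2010}, and the cut-off in \eqref{m} also appears there.

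Section 2 contains the barrier and the Pogorelov estimate. The main result, Theorem \ref{main}, is proved in Section 3, and Section 4 records its place in the existence theory.

\section{Barrier and Pogorelov estimates}

The dual generating function is defined by $g(x,y,g^*(x,y,u))=u$ on the open set $\Gamma^*=\{(x,y,g(x,y,z))\mid(x,y,z)\in\Gamma\}$. It is of class $C^4$, with $g^*_u=1/g_z<0$. The inverse of $p\mapsto Y(x,u,p)$ is
\[
P(x,y,u)=g_x(x,y,g^*(x,y,u))=-g^*_x/g^*_u,\qquad\text{and}\qquad P_y=E.
\]
Fix bounded domains $\Omega,\Omega^*$ and a compact interval $I$ with $\bar\Omega\times\bar\Omega^*\times I\subset\Gamma^*$, and set
\[
\cP(x,u)=P(x,\bar\Omega^*,u),\qquad
\cK=\{(x,u,p)\mid x\in\bar\Omega,\ u\in I,\ p\in\cP(x,u)\}.
\]
Then $\cK$ is a compact subset of $\cU$.

In this section we assume that each $\cP(x,u)$ is convex, and that $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ is an elliptic solution of \eqref{MATE} with $u(\Omega)\subset I$ and $Tu(\Omega)\subset\Omega^*$. Thus $(x,u,Du)\in\cK$ on $\bar\Omega$, and $w>0$ on $\bar\Omega$ because $\det w=B>0$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $n,g,\Omega,\Omega^*,I$ and the $C^2$ norm of $b=\log B$ on $\cK$. Repeated indices are summed, and a vector subscript denotes contraction, as in $w_{\xi\xi}=w_{ij}\xi_i\xi_j$. Write $[w^{ij}]=w^{-1}$ and
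\[
\cS=w_{ii},\qquad \cT=w^{ii},\qquad M=\max_{\bar\Omega}\cS .
\]
Since $c\le\det w\le C$, we have $\cS,\cT\ge c$. The linearized operator is
\[
L=w^{ij}(D_{ij}-A^k_{ij}D_k)-b_{p_k}D_k .
\]
When $D$ or $L$ is applied to a function $F(x,u,p)$, it acts on $F(x,u(x),Du(x))$.

On $\cU$ we introduce the operators
\[
X_i=\partial_{x_i}+p_i\partial_u+A_{ik}\partial_{p_k},\qquad
\cH_{ij}=X_iX_j-A^k_{ij}X_k .
\]
In the coordinates $(x,y,z)$, $X_i$ is just $\partial/\partial x_i$. Hence the $X_i$ commute, $X_iY=0$, and $X_kA_{ij}=g_{x_ix_jx_k}$ is symmetric in $i,j,k$. For a function $F$ of class $C^2$ near $\cK$, the chain rule gives
\begin{align}
D_iF&=X_iF+w_{ik}F_{p_k},\label{D1}\\
D_{\xi\xi}F&=F_{p_k}u_{k\xi\xi}+F_{p_kp_l}\eta_k\eta_l+O(\cS),\qquad |\xi|=1,\ \eta=w\xi.\label{D2}
\end{align}
Here and in the next lemma, the error terms also depend on the $C^2$ norm of $F$ on $\cK$. Applying \eqref{D1} to the entries of $A$, we obtain
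\begin{equation}\label{codazzi}
D_jw_{ik}-D_kw_{ij}=A^l_{ij}w_{kl}-A^l_{ik}w_{jl}.
\end{equation}

\begin{lemma}\label{chain}
For $F$ of class $C^2$ near $\cK$,
\begin{equation}\label{LF}
LF=w^{ij}\cH_{ij}F+w_{ij}F_{p_ip_j}+O(1).
\end{equation}
In particular $LF=O(\cS+\cT)$.
\end{lemma}

\begin{proof}
Using \eqref{D1} twice and contracting with $w^{ij}$, we find
\[
w^{ij}D_{ij}F=w^{ij}X_iX_jF+w_{kl}F_{p_kp_l}+F_{p_k}w^{ij}D_jw_{ik}+O(1).
\]
The equation gives $w^{ij}D_kw_{ij}=D_kb=w_{kl}b_{p_l}+O(1)$. So by \eqref{codazzi},
\[
w^{ij}D_jw_{ik}=(w^{ij}A^l_{ij}+b_{p_l})w_{kl}+O(1).
\]
Substituting this, and using $w_{kl}F_{p_k}=D_lF-X_lF$, we get \eqref{LF}.
\end{proof}

We shall use the following form of Finsler's lemma. Let $Q$ be a continuous symmetric matrix function and $\nu$ a continuous vector function on a compact set. If $Q_{\xi\xi}>0$ for all unit vectors $\xi$ with $\xi\cdot\nu=0$, then
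\begin{equation}\label{finsler}
Q+\kappa\,\nu\otimes\nu\ \text{ is uniformly positive definite for large }\kappa.
\end{equation}
Indeed, $|\xi\cdot\nu|$ is bounded away from zero on the compact set of points and unit vectors at which $Q_{\xi\xi}\le0$.

The next lemma is the key step.

\begin{lemma}\label{barrier}
There is a function $\phi=\phi(x,u)$, of class $C^2$ near $\bar\Omega\times I$ and determined by $g,\Omega,\Omega^*,I$, such that $\cH\phi\ge\Id$ on $\cK$. Consequently $L\phi\ge\cT-C$ in $\Omega$.
\end{lemma}

\begin{proof}
For a parameter $y\in\Omega^*$, let $\zeta(x,u)=g^*(x,y,u)$ and $P=P(x,y,u)$. At any point $(x,u,p)\in\cK$,
\begin{align}
X_\xi\zeta&=\zeta_u\,(p-P)\cdot\xi,\label{Xz}\\
X_\xi X_\xi\zeta&=\zeta_{\xi\xi}+2\zeta_{\xi u}\,p\cdot\xi+\zeta_{uu}(p\cdot\xi)^2+\zeta_uA_{\xi\xi}(x,u,p).\label{XXz}
\end{align}
Differentiating $g^*(x,y,g(x,y,z))=z$ twice in $x$ shows that the right side of \eqref{XXz} vanishes when $p$ is replaced by $P$. Suppose that $X_\xi\zeta=0$, that is, $p\cdot\xi=P\cdot\xi$. Subtracting the two expressions, and suppressing $(x,u)$, we obtain
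\begin{equation}\label{Hz}
\cH_{\xi\xi}\zeta=-\zeta_u\big[A_{\xi\xi}(P)-A_{\xi\xi}(p)-A^k_{\xi\xi}(p)(P_k-p_k)\big]\ge0 .
\end{equation}
The inequality holds because $\zeta_u<0$, and because the segment $[p,P]\subset\cP(x,u)$ is orthogonal to $\xi$, so that $A_{\xi\xi}$ is convex along it by A3w.

To make the inequality strict, fix a closed ball $\{|y-y_0|\le\epsilon\}\subset\Omega^*$. Choose $\Lambda$ so large that
\[
N:=\Lambda\,\Id-g^*_{yy}>0,\qquad |g^*_y|<\Lambda\epsilon
\]
for $y$ in this ball and $(x,u)$ near $\bar\Omega\times I$. Define $F$ by \eqref{F}, with the maximum taken over the ball. It is attained at a unique point $\bar y(x,u)$, which is interior and solves $g^*_y(x,\bar y,u)=\Lambda(\bar y-y_0)$. By the implicit function theorem $\bar y$ is $C^3$, and $NX_\xi\bar y=\nu$, where $\nu=\partial_y(X_\xi\zeta)$. Therefore, evaluating at $y=\bar y$ after differentiation,
\[
X_\xi F=X_\xi\zeta,\qquad \cH_{\xi\xi}F=\cH_{\xi\xi}\zeta+\nu\cdot N^{-1}\nu .
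\]
If $X_\xi F=0$ and $\xi\neq0$, then differentiating \eqref{Xz} in $y$ gives $\nu=-\zeta_uE^t\xi\ne0$. Together with \eqref{Hz}, this gives $\cH_{\xi\xi}F>0$. By \eqref{finsler},
\[
\cH e^{\kappa F}=\kappa e^{\kappa F}(\cH F+\kappa\,XF\otimes XF)
\]
is uniformly positive definite on $\cK$ for some $\kappa>0$. We take $\phi$ to be a large multiple of $e^{\kappa F}$. Since $\phi$ does not depend on $p$, the last assertion follows from \eqref{LF}.
\end{proof}

\begin{remark}
In \cite{JT2014}, $A$ is evaluated on the graphs of $u$ and of a fixed comparison function, and monotonicity controls the effect of their different heights. The level sets of $F$ supply a comparison graph through every point $(x,u)$. For this reason both values of $A$ in \eqref{Hz} are taken at the same height.
\end{remark}

We need Pogorelov's inequality in a direction which need not be an eigenvector of $w$.

\begin{lemma}\label{pog}
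For a constant unit vector $\xi$, the function $W=w_{\xi\xi}$ satisfies
\[
L\log W\ge-C(\cS/W)^2(\cS+\cT)\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Differentiate $\log\det w=b$ twice in the direction $\xi$. Applying \eqref{D2} to $A_{ij}$ and $b$, and Lemma \ref{chain} to $A_{\xi\xi}$, we get
\begin{equation}\label{LW}
LW\ge w^{ik}w^{jl}D_\xi w_{ij}D_\xi w_{kl}+w^{ij}A^{kl}_{ij}\eta_k\eta_l-C\cS(\cS+\cT),
\end{equation}
where $\eta=w\xi$. At a given point choose a basis $e_1=\xi/\sqrt W,e_2,\dots,e_n$ which is orthonormal for $w$, and regard these vectors as constant. Then $w^{-1}=\sum e_a\otimes e_a$, $\sum|e_a|^2=\cT$, and $e_a\cdot\eta=0$ for $a>1$. By A3w, the second term in \eqref{LW} is at least $-C|\eta|^2/W\ge-C\cS$. The first term is
\[
\sum_{a,a'}(D_\xi w_{e_ae_{a'}})^2\ge\frac1W\Big[(D_{e_1}W)^2+2\sum_{a>1}(D_\xi w_{\xi e_a})^2\Big].
\]
By \eqref{codazzi}, $D_\xi w_{\xi e_a}=D_{e_a}W+O(\cS|e_a|)$. Since $2(s+t)^2\ge s^2-2t^2$, the bracket is at least $w^{ij}D_iWD_jW-C\cS^2\cT$. The lemma now follows from $W\le\cS$ and
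\[
L\log W=W^{-1}LW-W^{-2}w^{ij}D_iWD_jW.\qedhere
\]
\end{proof}

In the resulting global estimate we measure $w$ against an arbitrary metric $m$, which will be adapted to the boundary condition in Section 3.

\begin{theorem}\label{global}
Let $m(x,u,p)$ be a positive definite symmetric matrix function of class $C^2$ near $\cK$. There are a function $\Phi(x,u,p)$, of class $C^2$ near $\cK$, and a constant $C$, both determined by $m$ and the data above, with the following property. If
\begin{equation}\label{V}
V(x,\xi)=\log w_{\xi\xi}-\log m_{\xi\xi}+\Phi
\end{equation}
attains its maximum over $\bar\Omega\times\{|\xi|=1\}$ at $(x_0,\xi)$, then $M\le Cw_{\xi\xi}(x_0)$. If $x_0\in\Omega$, then $M\le C$.
\end{theorem}

\begin{proof}
By \eqref{LF}, $L|p|^2\ge2\cS-C\cT$. By Lemma \ref{barrier}, adding a suitable multiple of $\phi$ to $|p|^2$ gives a function $\Phi_0$ with $L\Phi_0\ge\cS+\cT-C$. Put $\Phi=K\Phi_0$.

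The vector $\xi$ maximizes $w_{\xi\xi}/m_{\xi\xi}$ at $x_0$, so $\cS\le Cw_{\xi\xi}$ there. If $x_0\in\Omega$, Lemmas \ref{chain} and \ref{pog} give, at $x_0$,
\[
0\ge LV\ge(K-C_1)(\cS+\cT)-CK,
\]
with $C_1$ independent of $K$. Fixing $K=C_1+1$, we obtain $\cS(x_0)\le C$. Finally, wherever $x_0$ lies, the maximality of $V$ and the boundedness of $\Phi$ and $\log m_{\xi\xi}$ give $M\le Cw_{\xi\xi}(x_0)$.
\end{proof}

The choice $m=\Id$ yields $\sup_\Omega|D^2u|\le C(1+\sup_{\partial\Omega}|D^2u|)$, with no convexity assumption on $\Omega$.

\section{Second boundary value problem}

We use the domain conditions of \cite{JT2018,T2023}. The domain $\Omega$ is \emph{uniformly $Y$-convex} with respect to $\Omega^*\times I$ if
\[
[D_i\gamma_j-A^k_{ij}(x,u,p)\gamma_k]\tau_i\tau_j>0
\]
for all $(x,u,p)\in\cK$ with $x\in\partial\Omega$, where $\gamma$ is the outer unit normal and $\tau$ is any unit tangent vector at $x$. The domain $\Omega^*$ is \emph{uniformly $Y^*$-convex} with respect to $\Omega\times I$ if, for each $(x,u)\in\bar\Omega\times I$, the set $\cP(x,u)$ is convex and its boundary has positive principal curvatures.

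\begin{theorem}\label{main}
Let $g\in C^4(\Gamma)$ satisfy A1, A2 and A3w, and let $B\in C^2(\cU)$ be positive. Let $\Omega,\Omega^*$ be bounded $C^3$ domains and $I$ a compact interval with $\bar\Omega\times\bar\Omega^*\times I\subset\Gamma^*$. Assume that $\Omega$ is uniformly $Y$-convex with respect to $\Omega^*\times I$, and that $\Omega^*$ is uniformly $Y^*$-convex with respect to $\Omega\times I$. If $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ is an elliptic solution of \eqref{MATE} with $u(\Omega)\subset I$ and
\begin{equation}\label{BC}
Tu(\Omega)=\Omega^*,\qquad Tu(\partial\Omega)\subset\partial\Omega^*,
\end{equation}
then
\[
\sup_\Omega|D^2u|\le C,
\]
where $C$ depends only on $n,g,\Omega,\Omega^*,I$ and the $C^2$ norm of $\log B$ on $\cK$.
\end{theorem}

\begin{remark}\label{contains}
This contains Theorem 3.1 of \cite{T2023}. There the one-jet of $u$ lies in a set $\cU_0\subset\subset\cU$, and $u$ takes values in an interval $J_0$ with $\Omega\times\Omega^*\times J_0\subset\subset\Gamma^*$, over which the two convexity conditions hold. We take $I=\bar J_0\cap[-R,R]$, where $R$ is a strict bound for $|u|$ on $\cU_0$.

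It is also assumed there that $Tu$ maps $\Omega$ one-to-one onto $\Omega^*$. Since $DTu=E^{-1}w$ is invertible, $Tu$ is then a homeomorphism of $\Omega$ onto $\Omega^*$. If $x_j\in\Omega$ tend to $x\in\partial\Omega$ and $Tu(x)\in\Omega^*$, continuity of the inverse forces $x\in\Omega$, which is absurd. So \eqref{BC} holds.

We do not use the other hypotheses of that theorem, namely the dual condition A1*, the enclosing $g$-convex domain $\Omega_0$, the $g$-convexity of $u$ and the restriction on the range of its $g$-supports.
\end{remark}

For the rest of this section the hypotheses of Theorem \ref{main} are in force. By a defining function of a domain we mean a $C^3$ function which is negative in the domain, and which vanishes and has unit gradient on its boundary.

\begin{lemma}\label{def}
There are defining functions $r,r^*$ of $\Omega,\Omega^*$ and a constant $\rho>0$, determined by the data, such that, with $G=r^*\circ Y$,
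\begin{align}
\cH r\ge c\,\Id,\qquad Lr&\ge c\,\cT\qquad\text{where }r\ge-\rho,\label{r}\\
G_{pp}\ge c\,\Id,\qquad LG&\ge c\,\cS\qquad\text{where }G\ge-\rho.\label{G}
\end{align}
\end{lemma}

\begin{proof}
Start with any defining functions $d,d^*$, and let $G^0=d^*\circ Y$. The convexity hypotheses say that $\cH d$ is positive on $(Dd)^\perp$ on $\cK\cap\{d=0\}$, and that $G^0_{pp}$ is positive on $(G^0_p)^\perp$ on $\cK\cap\{G^0=0\}$. By \eqref{finsler} and continuity, there are $\kappa_0,c_0,\rho_0>0$ such that, on $\cK$,
\begin{align*}
\cH d+\kappa_0\,Dd\otimes Dd&\ge2c_0\Id,& |Dd|&\ge c_0&&\text{where }d\ge-\rho_0,\\
G^0_{pp}+\kappa_0\,G^0_p\otimes G^0_p&\ge2c_0\Id,& |G^0_p|&\ge c_0&&\text{where }G^0\ge-\rho_0 .
\end{align*}
For $\kappa=\kappa_0+s$, $s>0$, put $r=(e^{\kappa d}-1)/\kappa$ and $r^*=(e^{\kappa d^*}-1)/\kappa$. With $\rho=(1-e^{-\kappa\rho_0})/\kappa$, the matrix inequalities in \eqref{r} and \eqref{G} follow at once.

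Next, by \eqref{LF}, where $d\ge-\rho_0$ we have
\[
e^{-\kappa d}Lr=Ld+\kappa w^{ij}d_id_j\ge c_0\cT+w^{ij}(c_0\delta_{ij}+s\,d_id_j)-C,
\]
with $C$ independent of $s$. By the arithmetic-geometric mean inequality, the middle term is at least $n[c_0^n(1+sc_0)/\det w]^{1/n}$, which exceeds $C$ for large $s$. Likewise $XG^0=0$ gives $\cH G^0=0$ and $DG^0=wG^0_p$, so that where $G^0\ge-\rho_0$,
\[
e^{-\kappa G^0}LG\ge c_0\cS+w_{ij}(c_0\delta_{ij}+s\,G^0_{p_i}G^0_{p_j})-C .
\]
The same argument applies, and we fix $s$ large enough for both.
\end{proof}

Define, near $\cK$,
\[
\gamma=Dr,\qquad\beta=G_p,\qquad h=\beta\cdot\gamma .
\]
These are $C^2$ functions of $(x,u,p)$. On $\partial\Omega$, $\gamma$ is the outer unit normal, and $c\le|\beta|\le C$ because $Y_p=E^{-1}$. By \eqref{BC}, $G(\cdot,u,Du)$ is negative in $\Omega$ and zero on $\partial\Omega$. Since $XG=0$, it follows from \eqref{D1} that
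\begin{equation}\label{chi}
DG=w\beta=\chi\gamma\quad\text{on }\partial\Omega
\end{equation}
for some function $\chi\ge0$. As $\chi h=w_{\beta\beta}>0$, both $\chi$ and $h$ are positive on $\partial\Omega$, and $\beta$ points out of $\Omega$. From \eqref{D1} and \eqref{chi}, for any $C^1$ function $F(x,u,p)$,
\begin{equation}\label{Dbeta}
D_\beta F=\beta_iX_iF+\chi\,\gamma\cdot F_p=O(1+\chi)\quad\text{on }\partial\Omega,
\end{equation}
where the bound depends also on the $C^1$ norm of $F$.

\begin{lemma}\label{oblique}
On $\partial\Omega$ we have $h\ge c_1$ and $\chi\le CM^\theta$, where $\theta=\frac{n-2}{n-1}$ and $c_1>0$ depends only on the data.
\end{lemma}

\begin{proof}
Let $\Psi=r+G$ and $\mathcal N=\{x\in\Omega\mid\Psi>-\rho\}$. Since $r,G\le0$, both \eqref{r} and \eqref{G} hold in $\mathcal N$, so $L\Psi\ge c(\cS+\cT)$ there. By Lemma \ref{chain}, we can fix $K$ so that $L(h-K\Psi)\le0$ in $\mathcal N$ and $K\rho\ge2\max_\cK|h|$.

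Let $x_0$ minimize $h$ on $\partial\Omega$. Then $h-K\Psi\ge h(x_0)$ on $\partial\mathcal N$, and hence in $\mathcal N$, with equality at $x_0$. As $\beta$ points outward,
\begin{equation}\label{upper}
D_\beta h\le KD_\beta\Psi=K(1+\chi)h\quad\text{at }x_0 .
\end{equation}
On the other hand, differentiating $X_iG=0$ in $p_k$ gives $X_i\beta_k=-\delta_{ik}G_u-A^k_{il}\beta_l$. So by \eqref{Dbeta}, \eqref{r} and \eqref{G},
\[
D_\beta h=\cH_{\beta\beta}r-G_uh+\chi\,G_{p_kp_l}\gamma_k\gamma_l\ge c(1+\chi)-Ch\quad\text{on }\partial\Omega.
\]
Comparing with \eqref{upper} and dividing by $1+\chi$, we obtain $h(x_0)\ge c/(K+C)$.

For the second bound, the least and greatest eigenvalues of $w$ satisfy $\lambda_{\min}^{n-1}\lambda_{\max}\le C$. Hence $\cT\ge c\,\cS^{1/(n-1)}$, and by \eqref{LF} with $\cH G=0$,
\[
LG\le C\cS\le CM^\theta\cT\quad\text{in }\Omega .
\]
Recall that $M\ge c$. By \eqref{r}, for a large constant $K'$ the function $f=K'M^\theta r-G$ satisfies $Lf\ge0$ in the strip $\{x\in\Omega\mid r>-\rho\}$, and $f\le0$ where $r=-\rho$. Since $f=0$ on $\partial\Omega$, we have $f\le0$ in the strip. Therefore $0\le D_\gamma f=K'M^\theta-\chi$ on $\partial\Omega$.
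\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a smooth positive function $\sigma$ on $\R$ with $\sigma(t)=t$ for $t\ge c_1$, and define $m$ by
\begin{equation}\label{m}
m_{\xi\xi}=\Big|\xi-\frac{\gamma\cdot\xi}{\sigma(h)}\,\beta\Big|^2+(\gamma\cdot\xi)^2 .
\end{equation}
This form is positive definite and $C^2$ near $\cK$, so Theorem \ref{global} applies. Let $(x_0,\xi)$ be a maximum point of $V$, and let $W=w_{\xi\xi}$. Then $M\le CW(x_0)$, and we may assume $x_0\in\partial\Omega$. We claim that
\begin{equation}\label{claim}
W\le C(1+\chi)\quad\text{at }x_0 .
\end{equation}
All computations below are at $x_0$.

Write $\xi=\tau+t\beta$ with $\tau$ tangential. By \eqref{chi} and Lemma \ref{oblique},
\[
\frac{w_{\xi\xi}}{m_{\xi\xi}}=\frac{w_{\tau\tau}+t^2\chi h}{|\tau|^2+t^2h^2}.
\]
Since $\xi$ maximizes this quotient, either its value is $\chi/h$, or $t=0$. In the first case \eqref{claim} follows from $h\ge c_1$.

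Suppose then that $\xi$ is tangential. Maximality gives $D_\beta V\ge0$. Applying \eqref{Dbeta} to $\Phi-\log m_{\xi\xi}$, we get
\begin{equation}\label{third}
D_\beta W\ge-C(1+\chi)W .
\end{equation}
The function $G-\chi(x_0)r$ vanishes on $\partial\Omega$ and has zero gradient at $x_0$. Hence $D_{\xi\xi}G=\chi r_{\xi\xi}=O(\cS)$. Expanding the left side by \eqref{D2} and using \eqref{G}, we find
\[
\beta_ku_{k\xi\xi}+c|w\xi|^2\le C\cS .
\]
Here $\beta_ku_{k\xi\xi}=D_\beta W+D_\beta A_{\xi\xi}=D_\beta W+O(\cS)$. Also $|w\xi|\ge W$ and $\cS\le M\le CW$. Together with \eqref{third}, this gives $cW^2\le C(1+\chi)W$, which proves \eqref{claim}.

By Lemma \ref{oblique}, it follows that $M\le C(1+M^\theta)$. Since $\theta<1$, we conclude that $M\le C$. This bounds $w$, and hence $D^2u=w+A$.
\end{proof}

\begin{remark}
The product structure of $\bar\Omega\times I$ was never used. It may be replaced by any compact set $\Sigma\subset\bar\Omega\times\R$ containing the graph of $u$, provided $(x,y,t)\in\Gamma^*$ for all $(x,t)\in\Sigma$ and $y\in\bar\Omega^*$. The two convexity conditions are then needed only over $\Sigma$, and $C$ depends on $\Sigma$ in place of $I$.
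\end{remark}

\section{Application to existence and regularity}

Suppose that \eqref{MATE} arises from $|\det DTu|=f/(f^*\circ Tu)$, with positive $C^2$ densities $f,f^*$ of equal mass. Theorem 4.1 of \cite{T2023} gives, under its hypotheses on the domains and on the height of solutions, a unique $g$-convex elliptic solution in $C^3(\bar\Omega)$ with a prescribed value at one point. It is deduced there by inserting Theorem 3.1 of \cite{T2023} into the degree argument of \cite{JT2018}, as modified in \cite{Ra2021}, with uniqueness taken from \cite{Ra2020}.

By Remark \ref{contains}, Theorem \ref{main} can be inserted in the same place. The remaining steps are unchanged, and we do not reproduce them. The second derivative bounds needed for classical solvability are therefore independent of the strict convexity theory of generalized solutions. That theory keeps its separate role in the proof of Corollary 4.1 of \cite{T2023}, where a given generalized solution is identified with the classical one.

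\end{document}
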